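\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short derivation of the boundary four-point connectivities of CLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

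\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cai's theorem, which identifies the boundary four-point Green's functions of $\CLE_\kappa$, $\kappa\in(4,8)$, with specific solutions of a third-order differential equation. The proof uses the Markov property of the CLE exploration and standard boundary estimates for chordal SLE. Fusion is carried out for distributions, where it amounts to integrating in one variable. The subleading term that must be excluded to identify the solutions is removed by scaling. For $\kappa=6$ we recover the Gori--Viti formulas for critical percolation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conformal loop ensemble $\CLE_\kappa$~\cite{She09} is a random family of loops designed to describe all interfaces of a critical planar model at once. For $\kappa\in(4,8)$ its loops touch the boundary, and it corresponds to the critical FK model with $\sqrt q=-2\cos(4\pi/\kappa)$. The case $\kappa=6$ is the scaling limit of Bernoulli percolation~\cite{Smi01,CN06}.

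A basic observable is the renormalized probability that given boundary points are joined by clusters in a given pattern. M\"obius covariance determines it up to a constant for two or three points. For four points it leaves a function of the cross-ratio. Gori and Viti~\cite{GV17,GV18} predicted these functions from conformal field theory, as solutions of a third-order Belavin--Polyakov--Zamolodchikov (BPZ) equation~\cite{BPZ84}. Cai~\cite{Cai26} derived the equation and identified the solutions for every $\kappa\in(4,8)$.

The purpose of this paper is to prove Cai's result more simply. We state it first for percolation and then for CLE, and compare the two proofs in Section~\ref{sec:discussion}. Throughout, $x_1,\dots,x_4\in\R$ are in counterclockwise order, meaning that a cyclic shift of the list is increasing. We put
\[
h=\frac8\kappa-1\in(0,1),\qquad x_{ij}=|x_i-x_j|,\qquad \lambda=\frac{x_{12}x_{34}}{x_{13}x_{24}},\qquad
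\Pi=\Big(\frac{x_{13}x_{24}}{x_{12}x_{23}x_{34}x_{14}}\Big)^{2h}.
\]

\subsection{Boundary four-point connectivities of Bernoulli percolation}

Consider critical site percolation on the triangular lattice of mesh $\delta$ in the upper half-plane $\hH$, and let $x_i^\delta$ be boundary sites approximating $x_i$. They form the pattern $(1234)$ if they lie in one open cluster. They form the pattern $(12)(34)$ or $(14)(23)$ if the indicated pairs lie in two different open clusters. Let $P^p$ be the limit of $\delta^{-4/3}$ times the probability of the pattern $p$ (see~\cite{CF24}), and let $P^{\rm total}$ be the sum of the three limits. Here $h=\frac13$, and the relevant equation is
\begin{equation}\label{eq:ode6}
9\lambda^2(1-\lambda)^2U'''+6\lambda(1-\lambda)(1-2\lambda)U''+(8\lambda(1-\lambda)-6)U'+4(2\lambda-1)U=0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Cai26}}]\label{thm:perc}
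Let $V_2$ be the solution of~\eqref{eq:ode6} with $V_2\sim\lambda^2$ as $\lambda\to0$. Let $V_0$ be the unique solution with $V_0=1+O(\lambda)$ and $V_0(\lambda)=V_0(1-\lambda)$. Then, for some $C\in(0,\infty)$ and with $A=1/V_2(1^-)$,
\[
P^{\rm total}=C\,\Pi\,V_0(\lambda),\qquad P^{(14)(23)}=AC\,\Pi\,V_2(\lambda),\qquad P^{(12)(34)}=AC\,\Pi\,V_2(1-\lambda).
\]
\end{theorem}

Gori and Viti~\cite[Appendix C]{GV18} expressed $V_0$ and $V_2$ through ${}_3F_2$ functions. Their formulas, reproduced in~\cite[Section 1.1]{Cai26}, give $A=8\sqrt3\,\pi/135$.

\subsection{Boundary four-point connectivities of CLE}

Let $\Gamma$ be a non-nested $\CLE_\kappa$ in $\hH$, with $\kappa\in(4,8)$. For a loop or curve $\ell$, let $\nu_\ell$ be the Minkowski content measure of $\ell\cap\R$, given on open intervals by
\[
\nu_\ell(J)=\lim_{\eps\to0}\eps^{-h}\,{\rm Leb}\{x\in J:\dist(x,\ell\cap\R)<\eps\}.
\]
The boundary Green's functions are the densities, on counterclockwise configurations, of
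\[
G^{(1234)}=\E\sum_{\ell\in\Gamma}\nu_\ell\otimes\nu_\ell\otimes\nu_\ell\otimes\nu_\ell,\qquad
G^{(12)(34)}=\E\sum_{\ell\ne\ell'}\nu_\ell\otimes\nu_\ell\otimes\nu_{\ell'}\otimes\nu_{\ell'}.
\]
Set $G^{(14)(23)}(x_1,x_2,x_3,x_4)=G^{(12)(34)}(x_4,x_1,x_2,x_3)$, and let $G^{\rm total}$ be the sum of the three. We will show that these measures have locally bounded densities. M\"obius covariance then gives $G^p=\Pi\,U^p(\lambda)$. A cyclic relabeling of the points shows that $U^{(14)(23)}(\lambda)=U^{(12)(34)}(1-\lambda)$ and $U^{\rm total}(\lambda)=U^{\rm total}(1-\lambda)$.

\begin{theorem}[{\cite[Theorem 1.3]{Cai26}}]\label{thm:ode}
Each of the four functions $U^p$ is smooth on $(0,1)$ and satisfies
\begin{equation}\label{eq:ode}
\begin{aligned}
\lambda^2(1-\lambda)^2U'''&+(2-4h)\lambda(1-\lambda)(1-2\lambda)U''\\
&+\big[3h(h-1)-(19h^2-15h+2)\lambda(1-\lambda)\big]U'-6h^2(1-h)(1-2\lambda)U=0.
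\end{aligned}
\end{equation}
\end{theorem}

Multiplying by $\kappa^3/2$ gives the form in which the equation is written in~\cite{Cai26}. It is invariant under $\lambda\mapsto1-\lambda$, and its exponents at $0$ are $0$, $h$ and $3h+1$. Fix Frobenius solutions $V_e=\lambda^e(1+O(\lambda))$ for these three values of $e$. The exponents never differ by $1$, so any logarithmic terms are absorbed in $O(\lambda)$.

\begin{theorem}[{\cite[Theorem 1.4]{Cai26}}]\label{thm:identify}
There are $C_1,C_2\in(0,\infty)$ such that
\[
U^{(14)(23)}(\lambda)=U^{(12)(34)}(1-\lambda)=C_1V_{3h+1}(\lambda),\qquad U^{\rm total}=C_2(V_0+\beta V_{3h+1}).
\]
The number $\beta$ is the only one for which $V_0(1-\lambda)+\beta V_{3h+1}(1-\lambda)=1+o(\lambda^h)$ as $\lambda\to0$, and $C_2/C_1=V_{3h+1}(1^-)$.
\end{theorem}

\subsection{Discussions}\label{sec:discussion}

We keep the outline of~\cite{Cai26}. Two second-order equations for chordal SLE are fused into a third-order one, an idea made rigorous by Dub\'edat~\cite{Dub15}. The solutions are then identified by showing that $U^{\rm total}$ has no $\lambda^h$ term. As in~\cite{Cai26}, this last step cuts a curve at an intermediate scale. Three things are done differently.

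\emph{From CLE to SLE.} The proof in~\cite{Cai26} identifies the boundary loops with the SLE bubble measure, and then compares several definitions of Green's function using~\cite{FZ23}. We start the CLE exploration just to the left of $x_1$ and apply its Markov property on arrival at $x_1$ (Proposition~\ref{prop:root}).

\emph{Fusion.} The proof in~\cite{Cai26} uses H\"ormander's theorem and a boundary regularity lemma from~\cite{Dub15}. We use neither. After pairing with a test function, one of the two equations is an ODE in the length of the wired arc, and we integrate it (Lemma~\ref{lem:fusion}). Smoothness is needed only for $U^p$, where it is automatic.

\emph{The $\lambda^h$ term.} The proof in~\cite{Cai26} excludes this term using hypergeometric SLE, the connection probability computed by Miller and Werner~\cite{MW18}, and a dyadic decomposition. We observe that exploring a CLE up to distance $r$ cannot change the mean of its two-point function, while such a term would change it by a nonzero multiple of $r^h$ (Lemma~\ref{lem:noh}). A reflecting exploration produces a boundary condition in a similar way in~\cite{LSW02}.

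No result of~\cite{Cai26} is used. That paper also treats the FK-Ising lattice limit and a correlation with one bulk point, which we do not revisit.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:wired} lists the inputs and studies CLE with a wired arc. Theorem~\ref{thm:ode} is proved in Section~\ref{sec:fusion} and Theorem~\ref{thm:identify} in Section~\ref{sec:identify}. Appendix~\ref{app} passes to the lattice and proves Theorem~\ref{thm:perc}.

\section{Wired CLE and boundary Green's functions}\label{sec:wired}

We identify an absolutely continuous measure with its density, and write $\la F,\varphi\ra$ or $F(\varphi)$ for the integral of $\varphi$. Test functions are smooth and compactly supported in the relevant set of counterclockwise configurations of distinct points. The constant $C$ may change from line to line. We normalize the boundary Poisson kernel by $H_\hH(x,x')=|x-x'|^{-2}$, and recall that $H_D\le H_\hH$ for $D\subset\hH$.

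\subsection{Background}

Let $y<w$. A \emph{CLE with wired arc} $[y,w]$ consists of a chordal $\SLE_\kappa$ $\eta$ from $w$ to $y$, together with independent CLEs in the components of $\hH\setminus\eta$ on the side of $\eta$ facing $\R\setminus[y,w]$. Its law is denoted by $\P_{y,w}$. We use the following known facts.

\begin{enumerate}
\item[(A)] \emph{Exploration} (\cite[Theorem 5.4]{She09} with~\cite{MS16a,MS16b}; see~\cite[Section 2.1]{MW18}). The law of $\Gamma$ is conformally invariant. For $a\in\R$, the loops meeting $(-\infty,a]$ determine a continuous $\SLE_\kappa(\kappa-6)$ curve $\gamma^a$ from $a$ to $\infty$ with force point $a^-$. Write $K_t$, $g_t$, $W_t$, $Y_t$ for its hulls, Loewner maps, driving function and force point, and put $Z_t=W_t-Y_t$.

During each excursion of $Z$ from $0$, the curve follows one loop counterclockwise, from its rightmost to its leftmost point in $(-\infty,a]$. Every loop meeting both sides of $a$ is followed in this way, and its points in $(a,\infty)$ are visited in increasing order. At a stopping time $T$ with $Z_T>0$, the map $g_T$ sends the unexplored part of $\Gamma$ to a CLE with wired arc $[Y_T,W_T]$, in which $\eta$ is the rest of the current loop.

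\item[(B)] \emph{Chordal SLE.} $\SLE_\kappa$ is reversible~\cite{MS16b}. When run from $0$ to $\infty$, it hits $[1-\chi,1]$ with probability $C\int_0^\chi t^{h-1}(1-t)^{-4/\kappa}dt\asymp\chi^h$~\cite[Lemma 6.6]{RS05}.

\item[(C)] \emph{Minkowski content}~\cite{Law15,Zha21}. For $\SLE_\kappa$ from $0$ to $\infty$, the measure $\nu_\eta$ exists, has no atoms, and has mean $c_0|x|^{-h}dx$ with $c_0\in(0,\infty)$. A conformal map $g$ multiplies content by $|g'|^{1-h}$. By (A), the measures $\nu_\ell$ also exist and have no atoms.

\item[(D)] \emph{Multipoint bound}~\cite[Theorem 1.1]{RZ17}. For the same curve and $0=z_0<z_1<\dots<z_n$,
\[
\P[\dist(z_k,\eta)\le\eps\text{ for }1\le k\le n]\le C_n\prod_{k=1}^n\Big(\frac{\eps}{z_k-z_{k-1}}\Big)^h .
\]
\end{enumerate}

\subsection{Green's functions with a wired arc}

Let $M=\sum_\xi\nu_\xi\otimes\nu_\xi$, where $\xi$ runs over the loops and also over $\eta$ when there is a wired arc. For each such $\xi$ put
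\[
N^{(12)}_\xi=\nu_\xi,\qquad N^{(1234)}_\xi=\nu_\xi^{\otimes3},\qquad N^{(12)(34)}_\xi=\nu_\xi\otimes\sum_{\ell\ne\xi}\nu_\ell\otimes\nu_\ell .
\]
Until the proof of Theorem~\ref{thm:ode}, $p$ denotes one of these three labels. Then $G^p=\E\sum_\ell\nu_\ell\otimes N_\ell^p$, which also defines $G^{(12)}=\E[M]$. The wired counterparts are
\[
F^p(y,w;\cdot)=\E_{y,w}[N^p_\eta],\qquad \Phi(y,w;\cdot)=\E_{y,w}[M].
\]
Apply (C), (D) and Fatou's lemma, and change coordinates by $z\mapsto\frac{z-w}{z-y}$. For $y,w,z_1,\dots,z_n$ in counterclockwise order this gives
\begin{equation}\label{eq:sle}
F^{(12)}(y,w;x)=\frac{c_0\,|w-y|^h}{|x-w|^h|x-y|^h},\qquad
\E_{y,w}[\nu_\eta^{\otimes n}]\le\frac{C\,|w-y|^h}{\big(|z_1-w|\,|z_2-z_1|\cdots|z_n-z_{n-1}|\,|y-z_n|\big)^h}.
\end{equation}

\begin{lemma}\label{lem:two}
We have $G^{(12)}(x,x')=c_*|x-x'|^{-2h}$ for some $c_*\in(0,\infty)$.
\end{lemma}

\begin{proof}
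The measure is nonzero by (A) and (C). By M\"obius covariance, it suffices to show that it is locally finite on $\{x'<0<x\}$.

Run $\gamma^0$ and fix $\eps>0$. Let $\sigma_k$ be the first time at which $Z=\eps$ in the $k$th excursion that reaches $\eps$, and let $\ell_k$ be the corresponding loop. Call $(x,x')$ \emph{$k$-admissible} if neither point is swallowed at time $\sigma_k$ and the cross-ratio $\chi_k$ of $(Y,W,g(x),g(x'))$ at that time is at most $\frac12$.

For $n=2$, the bound in~\eqref{eq:sle} equals $CH_\hH^h\,(\chi/(1-\chi))^h$, where $\chi$ is the cross-ratio of $(y,w,z_1,z_2)$. Hence, on $k$-admissible pairs, the conditional mean of $\nu_{\ell_k}\otimes\nu_{\ell_k}$ given $\cF_{\sigma_k}$ has density at most
\[
C|x-x'|^{-2h}\chi_k^h\le C|x-x'|^{-2h}\,\P\big[\ell_k\text{ meets }\R\setminus(x',x)\bigm|\cF_{\sigma_k}\big],
\]
where we used (B). If $\ell_k$ meets $\R\setminus(x',x)$, then $x$ or $x'$ is swallowed by the end of that excursion, and the pair is never admissible again. Summing over $k$, the admissible part of $M$ therefore has mean density at most $C|x-x'|^{-2h}$.

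Let $\eps\to0$. For a given loop $\ell$ meeting both half-lines, its time $\sigma_k$ decreases to the start of its excursion, where $Z=0$. So $\nu_\ell\otimes\nu_\ell$-almost every pair with $x'<0<x$ is eventually admissible. Fatou's lemma finishes the proof.
\end{proof}

Given $\eta$, the loops of a wired CLE contribute $c_*H_D(x,x')^h$ to the mean of $M$ when $x,x'$ are on the boundary of the same component $D$ of $\hH\setminus\eta$, and $0$ otherwise. Thus
\begin{equation}\label{eq:pair}
F^{(12)(34)}(y,w;x_2,x_3,x_4)\le c_*\,x_{34}^{-2h}\,F^{(12)}(y,w;x_2).
\end{equation}
By~\eqref{eq:sle} and~\eqref{eq:pair}, both $(w-y)^{-h}F^p$ and $\Phi$ stay locally bounded as the wired arc shrinks to a point. Moreover $\Phi\to G^{(12)}$ in this limit, since $\eta$ shrinks to that point by scaling.

Let $F$ be one of the functions $F^p$ or $\Phi$. Explore either $\gamma^a$, or $\eta$ under $\P_{y,w}$; in the second case put $Y_t=g_t(y)$. At a stopping time $t$, the conditional mean of the corresponding measure, $N^p$ of the current curve or $M$, has density
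\[
F_t(\bx)=\prod_ig_t'(x_i)^h\,F(Y_t,W_t;g_t(\bx))
\]
away from the hull. Equivalently, $\la F_t,\varphi\ra=\la F(Y_t,W_t),\varphi_t\ra$, where $\varphi_t(g_t(\bx))=\varphi(\bx)\prod_ig_t'(x_i)^{h-1}$. Suppose that the hull, and the initial wired arc if there is one, lie in a disc $B(a,r)$. Suppose also that $\supp\varphi$ is at a fixed distance from $a$. Since $g_t(z)=z+O(r^2)$ away from $a$, we have
\begin{equation}\label{eq:distort}
Y_t=a+O(r),\qquad W_t=a+O(r),\qquad \varphi_t=\varphi+O(r^2)\ \text{ in every }C^k\text{ norm}.
\end{equation}

\subsection{Second-order equations}

Write $y=u-v$ and $w=u+v$, and define
\[
\cL(u)=2(1+h)\sum_i\Big(\frac{\partial_{x_i}}{x_i-u}-\frac{h}{(x_i-u)^2}\Big),\qquad
\cR_v=\partial_u^2+\frac{\cL(u+v)+\cL(u-v)}2 .
\]

\begin{lemma}\label{lem:bpz}
Let $F$ be one of $F^p$, $\Phi$. As a distribution in $\bx$, it depends smoothly on $u\in\R$ and $v>0$, and
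\begin{align}
\partial_v\big(v^{1-h}\partial_vF\big)&=-v^{1-h}\,\cR_vF,\label{eq:sum}\\
4v^h\,\partial_v\big(v^{-h}\partial_uF\big)&=\big(\cL(u-v)-\cL(u+v)\big)F.\label{eq:diff}
\end{align}
\end{lemma}

\begin{proof}
If $\bx$ has $n$ coordinates, translation and scaling give
\[
\la F(y,w),\varphi\ra=v^{n(1-h)}\int F(-1,1;\mathbf z)\,\varphi(u+v\mathbf z)\,d\mathbf z,
\]
which is smooth in $(u,v)$. The map $t\mapsto\varphi_t$ is $C^1$. We may therefore apply It\^o's formula to $\la F(Y_t,W_t),\varphi_t\ra$, which is a martingale until $\eta$ leaves a small neighborhood of $w$. Here $dW=\sqrt\kappa\,dB+\frac{\kappa-6}{W-Y}dt$ by~\cite{SW05}. The drift is continuous in $t$, and its vanishing at $t=0$ says that
\[
\Big(\frac\kappa2\partial_w^2+\frac{\kappa-6}{w-y}\partial_w+\frac2{y-w}\partial_y+\frac\kappa8\cL(w)\Big)F=0 .
\]
By reversibility the same holds with $y$ and $w$ exchanged. After multiplication by $8/\kappa=1+h$, the two equations read
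\[
\Big((\partial_u\pm\partial_v)^2+\frac{(1-h)\partial_v\mp2h\,\partial_u}{v}+\cL(u\pm v)\Big)F=0 .
\]
Their sum gives~\eqref{eq:sum} and their difference gives~\eqref{eq:diff}.
\end{proof}

By translation invariance, $\partial_u$ acts on $F$ as $-\sum_i\partial_{x_i}$. We may thus regard $\cR_v$ as a second-order operator in $\bx$ whose coefficients are smooth up to $v=0$. In particular, for $\varphi$ supported in a fixed compact set $S$ and for small $v$,
\begin{equation}\label{eq:R}
|\la\cR_vF,\varphi\ra|\le C\,\|\varphi\|_{C^2}\,\|F\|_{L^\infty(S)} .
\end{equation}

\section{Fusion}\label{sec:fusion}

We shrink the wired arc to a point, show that the limit is the CLE Green's function, and read off~\eqref{eq:ode}. Let $\cL'(u)$ be the operator obtained by differentiating the coefficients of $\cL(u)$ in $u$.

\begin{lemma}\label{lem:fusion}
As $v\to0$, the function $(2v)^{-h}F^p(u-v,u+v;\cdot)$ converges weakly to a locally bounded function $\wh F^p(u;\cdot)$. In the sense of distributions,
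\begin{equation}\label{eq:third}
\Big(\partial_u^3+\cL(u)\,\partial_u-\frac h2\,\cL'(u)\Big)\wh F^p=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $f=(2v)^{-h}F^p$, which is locally bounded uniformly in small $v$. Every statement below is understood after pairing with a test function. Equation~\eqref{eq:sum} becomes
\[
\partial_v\big(v^{1+h}\partial_vf\big)=-v^{1+h}\cR_vf .
\]
By~\eqref{eq:R}, $v^{1+h}\partial_vf$ has a limit at $v=0$. This limit is zero, since otherwise $f$ would grow like $v^{-h}$. Therefore
\[
\partial_vf=-v^{-1-h}\int_0^vt^{1+h}\,\cR_tf(t)\,dt=O(v).
\]
So $f$ has a limit $\wh F^p$, and the same formula now gives $v^{-1}\partial_vf\to-\cR_0\wh F^p/(2+h)$.

Equation~\eqref{eq:diff} says that $4\,\partial_u\partial_vf=(\cL(u-v)-\cL(u+v))f$. Divide by $v$ and let $v\to0$ to get
\[
\partial_u\big(\partial_u^2+\cL(u)\big)\wh F^p=\frac{2+h}2\,\cL'(u)\wh F^p ,
\]
which is~\eqref{eq:third}.
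\end{proof}

\begin{proposition}\label{prop:root}
We have $G^p(u,\bx)=\dfrac{c_*}{c_0}\,\wh F^p(u;\bx)$.
\end{proposition}

\begin{proof}
Fix an interval $J$ with dyadic endpoints and a test function $\varphi\ge0$ such that $\overline J\times\supp\varphi$ consists of counterclockwise configurations. Fix a small $\delta>0$, and cut $J$ into intervals $(a,a+\eps]$ with $\eps=2^{-n}$. Call a point $x\in\ell\cap(a,a+\eps]$ \emph{good} if $\ell$ meets $(-\infty,a)$ and $\diam K_{\tau_x}\le\delta$, where $\tau_x$ is the time at which $\gamma^a$ reaches $x$ along $\ell$.

Since $\nu_\ell$ has no atoms, $\nu_\ell$-almost every $x$ is a limit from the left of points of $\ell\cap\R$. For such $x$ and large $n$, the loop meets $(-\infty,a)$, and $K_{\tau_x}$ is the hull of the arc of $\ell$ from $\max(\ell\cap(-\infty,a])$ to $x$. This arc shrinks to $x$ as $n\to\infty$, because $\ell$ is continuous. So $x$ is good for all large $n$. By Fatou's lemma and the trivial upper bound,
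\begin{equation}\label{eq:good}
G^p(\mathbf 1_J\otimes\varphi)=\lim_{n\to\infty}\E\sum_\ell\nu_\ell(\text{good points})\,N^p_\ell(\varphi)\ \in[0,\infty].
\end{equation}

Let $\nu^a$ be the restriction to $(a,\infty)$ of the sum of $\nu_\ell$ over the loops meeting $(-\infty,a)$. This measure is locally finite on $(a,\infty)$ and is revealed as $\gamma^a$ grows. Apply (A) at the time when the revealed mass of a compact subinterval first exceeds $s$, and integrate over $s$. This shows that $(a,a+\eps]$ contributes
\[
\E\int_{\rm good}\la F^p_{\tau_x},\varphi\ra\,\nu^a(dx)
\]
to the expectation in~\eqref{eq:good}. By~\eqref{eq:distort}, Lemma~\ref{lem:fusion} and translation invariance, at good points
\[
\la F^p_{\tau_x},\varphi\ra=Z_{\tau_x}^h\big(\la\wh F^p(a),\varphi\ra+o_\delta(1)\big),
\]
where $o_\delta(1)\to0$ as $\delta\to0$, uniformly in $a$, $n$ and the curve. Under scaling, $\nu^a$ has dimension $1-h$ and $Z^h$ has dimension $h$. Hence
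\[
\E\int_{\rm good}Z_{\tau_x}^h\,\nu^a(dx)=\eps\,c(\delta/\eps),\qquad
c(R):=\E\int_0^1Z_{\tau_x}^h\,\mathbf 1_{\{\diam K_{\tau_x}\le R\}}\,\nu^0(dx).
\]
As $R\to\infty$, $c(R)$ increases to a limit $c\in[0,\infty]$ that does not depend on $p$.

For $p=(12)$, the left side of~\eqref{eq:good} is finite by Lemma~\ref{lem:two}, and $\wh F^{(12)}(u;x)=c_0|x-u|^{-2h}$ is positive. So $c<\infty$. For any $p$, sum over $a$ and let $n\to\infty$, then $\delta\to0$. We obtain $G^p=c\,\wh F^p$, and the case $p=(12)$ gives $c=c_*/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Let $p$ be $(1234)$ or $(12)(34)$. By Proposition~\ref{prop:root}, $G^p$ has a locally bounded density $\Pi\,U^p(\lambda)$, which satisfies~\eqref{eq:third} with $u=x_1$. In the coordinates $(\lambda,x_2,x_3,x_4)$, this equation has the form $\sum_{k\le3}a_k\,\partial_\lambda^kU^p=0$, with smooth coefficients and $a_3=\Pi\,(\partial_u\lambda)^3\ne0$. Integrating against a bump function in $(x_2,x_3,x_4)$ shows that $U^p$ is a distributional solution of a nonsingular linear ODE. It is therefore smooth.

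To compute the ODE, take $x_4<u<x_2<x_3$ and let $x_3\to\infty$. The terms of~\eqref{eq:third} with $i=3$ drop out, and
\[
x_3^{2h}G^p\to x_{24}^{-2h}\,S\Big(\frac{u-x_4}{x_{24}}\Big),\qquad S(u)=Q^{-2h}\,U^p(1-u),\qquad Q=u(1-u).
\]
On a translation invariant function of $(u,x_2,x_4)$ that is homogeneous of degree $-d$, we have
\[
\partial_{x_4}=d+(u-1)\partial_u,\qquad \partial_{x_2}=-d-u\,\partial_u\qquad\text{at }(x_4,x_2)=(0,1).
\]
Use this with $d=2h+1$ and with $d=2h$, and write $s=1-2u$. The terms $\cL\,\partial_uG^p$ and $\cL'G^p$ become, respectively,
\[
2(1+h)\Big(\frac sQS''-\frac{h+Q}{Q^2}S'\Big)\qquad\text{and}\qquad
2(1+h)\Big(-\frac{1-3Q}{Q^2}S'+\frac{2hs}{Q^3}S\Big).
\]
Thus
\[
S'''+(1+h)\Big(\frac{2s}{Q}S''-\frac{h+(2+3h)Q}{Q^2}S'-\frac{2h^2s}{Q^3}S\Big)=0 .
\]
Substituting $S=Q^{-2h}U$ replaces $\partial_u$ by $\partial_u+\rho$, where $\rho=-2hs/Q$. Since $s^2=1-4Q$, $\rho'=2h(1-2Q)/Q^2$ and $\rho''=-4hs(1-Q)/Q^3$, the result is
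\[
Q^2U'''+(2-4h)sQ\,U''+\big[3h(h-1)-(19h^2-15h+2)Q\big]U'-6h^2(1-h)s\,U=0 .
\]
This is~\eqref{eq:ode}. Its symmetry under $\lambda\mapsto1-\lambda$ and its linearity cover $U^{(14)(23)}$ and $U^{\rm total}$.
\end{proof}

\section{Identification of solutions}\label{sec:identify}

Theorem~\ref{thm:identify} follows from the bounds of Section~\ref{sec:wired} and one further estimate.

\begin{proposition}\label{prop:sub}
As $\lambda\to0$, we have $U^{(1234)}(\lambda)+U^{(12)(34)}(\lambda)=c_*^2+o(\lambda^h)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:identify}, given Proposition~\ref{prop:sub}]
Note that
\[
\Pi=\big(x_{12}x_{34}(1-\lambda)\big)^{-2h}=\big(x_{12}x_{23}x_{34}x_{14}\,\lambda(1-\lambda)\big)^{-h}.
\]
By Proposition~\ref{prop:root}, the bounds~\eqref{eq:sle} and~\eqref{eq:pair} therefore give
\[
U^{(1234)}(\lambda)\le C\lambda^h,\qquad U^{(14)(23)}(\lambda)=U^{(12)(34)}(1-\lambda)\le c_*^2\lambda^{2h}.
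\]
A solution of~\eqref{eq:ode} that is $o(\lambda^h)$ is a multiple of $V_{3h+1}$. So $U^{(14)(23)}=C_1V_{3h+1}$ for some $C_1\ge0$.

Put $C_2=c_*^2$. By Proposition~\ref{prop:sub}, $U^{\rm total}=C_2+o(\lambda^h)$, so $U^{\rm total}=C_2(V_0+\beta V_{3h+1})$ for some $\beta$. The same proposition and the bound on $U^{(1234)}$ give
\[
C_1V_{3h+1}(1-\lambda)=U^{(12)(34)}(\lambda)\to C_2\qquad\text{as }\lambda\to0 .
\]
Hence $C_1>0$ and $V_{3h+1}(1^-)=C_2/C_1$. The stated condition on $\beta$ holds because $U^{\rm total}$ is symmetric. No other value satisfies it, because $V_{3h+1}(1^-)\ne0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sub}}

We first show that a short wired arc changes the two-point function only at second order. For a test function $\varphi$ of two variables, supported away from $0$, put $m=\la G^{(12)},\varphi\ra$.

\begin{lemma}\label{lem:noh}
Under the hypotheses of~\eqref{eq:distort} with $a=0$, we have $\la\Phi_t,\varphi\ra=m+O(r^2)$.
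\end{lemma}

\begin{proof}
Integrate~\eqref{eq:sum} twice in $v$, using~\eqref{eq:R} and the convergence $\Phi\to G^{(12)}$. For $\psi$ supported in a fixed compact set away from $u$, this gives
\[
\la\Phi(u-v,u+v),\psi\ra=\la G^{(12)},\psi\ra+(2v)^h\la k(u),\psi\ra+O\big(v^2\|\psi\|_{C^2}\big).
\]
Here $k(u)$ is the translate by $u$ of a distribution $k(0)$. Evaluating at a fixed $v$ shows that $k(0)$ has order at most $2$. Taking $\psi=\varphi_t$ and using~\eqref{eq:distort}, we find
\begin{equation}\label{eq:k}
\la\Phi_t,\varphi\ra=m+Z_t^h\big(\la k(0),\varphi\ra+O(r)\big)+O(r^2).
\end{equation}

Now take a CLE without a wired arc, and stop $\gamma^0$ at its exit time $T$ from $B(0,r)$. Almost surely $\gamma^0$ misses the point $-r$, so $Z_T>0$. By scaling, $\E[Z_T^h]=c'r^h$ with $c'\in(0,\infty)$. The Markov property (A) and~\eqref{eq:k} give
\[
m=\E\la\Phi_T,\varphi\ra=m+c'r^h\la k(0),\varphi\ra+O(r^{1+h}).
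\]
Letting $r\to0$ shows that $k(0)=0$. Hence $k(u)=0$ for all $u$, and the first display with $\psi=\varphi_t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Fix a nonzero test function $\varphi\ge0$ supported in $\{1<x_3<x_4\}$, and fix $\theta\in(\frac h2,\frac12)$. For small $\eps$, put $J=[\eps,2\eps]$ and $r=\eps^\theta$. We work under $\P_{-v,v}$ with $v<\eps/2$. Let $\sigma\le\infty$ be the exit time of $\eta$ from $B(0,r)$. Write $\nu_\eta(J)=\nu'+\nu''$, where $\nu'$ and $\nu''$ are the masses laid down before and after $\sigma$.

\emph{Before $\sigma$.} We have $\E[M(\varphi)\mid\cF_\sigma]=m+O(r^2)$. On $\{\sigma<\infty\}$ this is Lemma~\ref{lem:noh}. On $\{\sigma=\infty\}$ it follows from Lemma~\ref{lem:two} and~\eqref{eq:distort}. Since $\nu'$ is $\cF_\sigma$-measurable, \eqref{eq:sle} gives
\[
\big|\E[\nu'(M(\varphi)-m)]\big|\le Cr^2\,\E[\nu_\eta(J)]\le Cv^h\eps^{1-2h}r^2 .
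\]

\emph{After $\sigma$.} The map $z\mapsto\frac{z-v}{z+v}$ sends $\{|z|\ge r\}$ into $B(1,Cv/r)$. So $\P[\sigma<\infty]\le C(v/r)^h$ by (D). On this event, let $\omega$ be the harmonic measure in $\hH\setminus K_\sigma$ of the arc corresponding to $[Y_\sigma,W_\sigma]$. For $x\in J$ not yet swallowed, the first formula in~\eqref{eq:sle} reads
\[
F^{(12)}_\sigma(x)=c_0\big(\pi\,\partial_n\omega(x)\big)^h,
\]
where $\partial_n$ is the inward normal derivative. The curve $\eta[0,\sigma]$ joins $v$ to $\partial B(0,r)$, and the arc lies on its left. A Brownian motion started near $x$ must therefore leave $B(0,r)$ before it can reach the arc. Thus $\partial_n\omega(x)\le C/r$, and
\[
\E[\nu'']\le C(v/r)^h\,\eps\,r^{-h}.
\]

Next, $\nu_\eta\otimes M=N_\eta^{(1234)}+N_\eta^{(12)(34)}$. By~\eqref{eq:sle}, \eqref{eq:pair} and~\eqref{eq:distort}, we have $F_\sigma^{(1234)}+F_\sigma^{(12)(34)}\le CF^{(12)}_\sigma(x_2)$ for $(x_3,x_4)\in\supp\varphi$. Hence $\E[\nu''M(\varphi)]\le C\,\E[\nu'']$.

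\emph{Conclusion.} Adding the two parts,
\[
v^{-h}\big|\E[\nu_\eta(J)(M(\varphi)-m)]\big|\le C\eps^{1-h}\big(\eps^{2\theta-h}+\eps^{h(1-2\theta)}\big)=o(\eps^{1-h}),
\]
uniformly in $v$. Let $v\to0$ and apply Proposition~\ref{prop:root}. With $U=U^{(1234)}+U^{(12)(34)}$ and $x_1=0$, we obtain
\[
\int_Jdx_2\iint\frac{(1-\lambda)^{-2h}U(\lambda)-c_*^2}{x_2^{2h}\,x_{34}^{2h}}\,\varphi(x_3,x_4)\,dx_3\,dx_4=o(\eps^{1-h}).
\]
By Theorem~\ref{thm:ode}, the numerator has the form $\alpha_0+\alpha_1\lambda^h+O(\lambda)$. On the domain of integration $\lambda\asymp\eps$. The three terms therefore contribute amounts of order $\alpha_0\eps^{1-2h}$, $\alpha_1\eps^{1-h}$ and $O(\eps^{2-2h})$. Since $h<1$, this forces $\alpha_0=\alpha_1=0$.
\end{proof}

\appendix

\section{Discrete convergence}\label{app}

Here $\kappa=6$. We show that $P^p=CG^p$, with the same constant for all patterns. As in~\cite[Appendix B]{Cai26}, the tool is the one-arm coupling of~\cite{GPS13,Con15}, which we use in the form given in~\cite{Cam24}.

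Let $E^p_r(\bx)$ be the event that open clusters join the intervals $[x_i-r,x_i+r]$ in the pattern $p$: one cluster meets all four, or two different clusters meet the indicated pairs. Let $\pi^\delta(r,s)$ be the probability that $[-r,r]$ is joined to $\partial B(0,s)$. For $r=0$, replace the intervals by single boundary sites. We use three known facts.
\begin{itemize}
\item For $r>0$, $\P^\delta[E_r^p]$ converges to the probability $\P[E^p_r]$ of the same event for the loops of $\CLE_6$~\cite{CN06}. Only finitely many loops of diameter above a given size meet a compact interval, and their traces on $\R$ are disjoint.
\item By Cardy's formula~\cite{Smi01}, $\pi^\delta(r,s)\to\pi(r,s)$ as $\delta\to0$, and $\pi(r,s)\sim b\,(r/s)^{1/3}$ as $r\to0$.
\item By~\cite[Theorem 1.1]{DGLZ24}, $\pi^\delta(0,s)\sim b'(\delta/s)^{1/3}$ as $\delta\to0$. Here $b,b'\in(0,\infty)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
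Choose $s$ so that the discs $B(x_i,2s)$ are disjoint. Consider three configurations. The first is conditioned on an open arm from each interval to $\partial B(x_i,s)$, the second on an open arm from each site $x_i^\delta$, and the third is unconditioned. By Harris' inequality, we can reveal them site by site so that the first two dominate the third.

Reveal the discs $B(x_i,r)$, and then explore outwards along the closed clusters of the third configuration. By the RSW estimates, with probability $1-O((r/s)^\alpha)$ for some $\alpha>0$, each exploration stops inside $B(x_i,s)$ at a semicircuit that is open in all three. Outside these semicircuits the first two configurations have the same conditional law, and they can be taken equal. They then have the same pattern. Thus
\[
\Big|\frac{\P^\delta[E^p_r]}{\pi^\delta(r,s)^4}-\frac{\P^\delta[E^p_0]}{\pi^\delta(0,s)^4}\Big|\le C(r/s)^\alpha .
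\]
Let $\delta\to0$ and then $r\to0$. It follows that $P^p$ exists and that $r^{-4/3}\P[E^p_r]\to(b/b')^4P^p$ locally uniformly. In particular, $P^p$ is continuous.

Let $\varphi$ be a test function with small support, and put $X_r=r^{-4/3}\int\varphi(\bx)\mathbf 1_{E^p_r(\bx)}\,d\bx$. By the first fact and the definition of Minkowski content, $X_r$ converges almost surely to the sum over loops whose mean is $\la G^p,\varphi\ra$. Independence of lattice arm events in disjoint half-annuli gives, in the limit,
\[
\P\big[E^p_r(\bx)\cap E^p_r(\bx')\big]\le C\prod_{i=1}^4r^{2/3}\big(r+|x_i-x_i'|\big)^{-1/3}
\]
for $\bx,\bx'\in\supp\varphi$. So $X_r$ is bounded in $L^2$, and $\E[X_r]\to\la G^p,\varphi\ra$. We conclude that $G^p=(b/b')^4P^p$.

Finally, \eqref{eq:ode6} is~\eqref{eq:ode} at $h=\frac13$. By Theorem~\ref{thm:identify}, $U^{\rm total}/C_2$ is a symmetric solution of the form $1+O(\lambda)$. Two such solutions differ by a multiple of $V_2$, which is not symmetric, so this solution is unique. Theorem~\ref{thm:identify} now gives the stated formulas, with $A=C_1/C_2=1/V_2(1^-)$.
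\end{proof}

\end{document}
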